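# Minimal representatives with one horizontal and one vertical cylinder in strata of quadratic differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zorich constructed a one-cylinder Jenkins–Strebel differential in every connected component of every stratum. We construct square-tiled representatives that have one cylinder in both the horizontal and the vertical direction and use as few squares as possible. We do this in every non-hyperelliptic component of every stratum of quadratic differentials of positive genus, with any number of simple poles. As a consequence we determine which collections of polygons are the complementary regions of two simple closed curves in genus at least two.

## 1. Introduction

Let κ = (k₁,…,kₙ), with kᵢ ∈ {−1,1,2,…} and Σkᵢ = 4g−4. Let Q(κ) be the stratum of quadratic differentials with these orders that are not squares of Abelian differentials. Its dimension is d = 2g−2+n. Exponents denote repeated entries.

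A **[1,1]-surface** is a half-translation surface glued from N unit squares that form a single horizontal band and a single vertical band. The core curves α and β of the two bands cross N times and cut the surface into discs. A vertex of order k, that is, of cone angle (k+2)π, lies in a (2k+4)-gon. Conversely, every such pair of curves defines a [1,1]-surface. By Euler's formula,

N = 2g − 2 + (number of vertices) ≥ d.

**Previous results.**

- Zorich [Z] gave an explicit differential with one horizontal cylinder in every component. His construction does not control the vertical direction.
- The equidistribution theorem of Delecroix, Goujard, Zograf and Zorich [DGZZ] gives [1,1]-surfaces in every component, with no bound on N.
- Jeffreys [J1] found the least N in every component of every stratum of *Abelian* differentials, and proposed the extension to all quadratic strata.
- Jeffreys also solved the problem for the *hyperelliptic* components of quadratic strata [J3, Theorem 1.2]. For g ≥ 2 the minimum there is 4g+2n−8. He treated certain further quadratic strata (see [J2] and the introduction of [J3]). We do not use those further cases and claim no priority for them.

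We settle all non-hyperelliptic components in positive genus.

**Theorem 1.** *Let 𝒞 be a non-hyperelliptic component of a stratum Q(κ) of genus g ≥ 1. Put ε = 1 if κ is one of*

- *(k, −1ᵏ) with k ≥ 3 odd,*
- *(k+1, k, −1²ᵏ⁺¹) with k ≥ 1,*
- *(1⁵, −1),*

*and put ε = 0 otherwise. Then 𝒞 contains a [1,1]-surface with exactly N squares if and only if N ≥ d+ε.*

The construction is explicit and includes the regular and irregular components of all eight exceptional strata. Together with Jeffreys' results, it determines the minimum in every component of positive genus. We do not treat genus zero, and we do not prescribe whether α and β separate.

**Corollary 2.** *Let g ≥ 2, and let m₁,…,m_r ≥ 1 satisfy Σ(mᵢ−2) = 4g−4. There are two transverse simple closed curves on the closed oriented surface of genus g whose complementary regions are discs with 2m₁,…,2m_r sides, except exactly when g = 2 and the list of side numbers is one of*

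(12), (10,6,4ˢ) with s ≥ 0, (8,6,6), (6⁴), (6⁴,4), (6⁵,2).

Earlier results prescribed the number of discs [AH, Sa], or treated polygons whose side numbers are divisible by four [J1], or two discs in genus two [AS].

The idea is to build a surface of low genus with the required zeros and too many poles. We then remove the poles four at a time without changing the zeros (Lemma 3).

We use the classification of components [MS, L, CM]. The strata Q(∅), Q(1,−1), Q(4) and Q(3,1) are empty. Nonempty strata of genus one are connected. The strata Q(2,2), Q(2,1,1) and Q(1⁴) are connected and hyperelliptic. Every stratum has at most one non-hyperelliptic component, except the following, which have two:

(9,−1), (6,3,−1), (3,3,3,−1), (12), (9,3), (6,6), (6,3,3), (3,3,3,3).

## 2. Words and elementary operations

Number the squares 1,…,N along α. Call the top side of square i the side i, and its bottom side −i. The **word** of the surface lists the squares in their cyclic order along β. A square has **sign** + if β crosses it upwards and − otherwise. If the letter y follows the letter x, then side x is glued to side −y. Every signed permutation is the word of a [1,1]-surface. That surface is a translation surface exactly when all signs agree.

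Let φ be the permutation (1 2 … N)(−N … −2 −1), and let τ be the involution that glues the sides. Identify i with the top left corner of square i, and −i with its bottom right corner. The vertices are then the cycles of σ = φτ. Explicitly,

σ(x) = φ(−y) and σ(−y) = φ(x) whenever y follows x.  (1)

A cycle of length k+2 is a vertex of order k. The **signature** of the surface is the list of these orders, including any entries 0. In the tables we list the cycles of σ, omitting fixed points (poles). Each entry can be checked directly from (1).

The **diagonal** of square i is the one joining the corners i and −i. It is a *loop* if these lie in one cycle of σ. The diagonals cut the surface into triangles, which we label by their horizontal sides ±i. A square-tiled surface is thus given by three perfect matchings of the triangles, one for each kind of side (compare [DL]).

The complement of the diagonals is a union of cylinders with geodesic boundary. Re-pairing boundary circles of equal length therefore changes no cone angle.

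**Ports.** A *port* is a pair of cyclically consecutive letters with equal signs and cyclically adjacent absolute values. It is *falling* if it has the form x, φ(x). A reflection of the surface turns any other port into a falling one. A falling port consists of two triangles glued along both their horizontal and their vertical sides. It is a diagonal cylinder of circumference √2.

Take two [1,1]-surfaces with falling ports. After renumbering and possibly reversing β, each word begins with 1 and ends with its largest letter, taken with sign +. Concatenate the words, shifting the labels in the second. This re-pairs the boundaries of the two port cylinders. The resulting **port sum** is a [1,1]-surface with a falling port, and its signature is the union of the two signatures. For translation surfaces this operation is due to Jeffreys [J1].

The port sum with the one-square torus only lengthens a cylinder. Hence:

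> **(P)** If a component contains a [1,1]-surface with N squares and a port, it contains one with N′ squares for every N′ ≥ N.

**Raising.** To *raise* a diagonal, replace its square i by three consecutive squares i₁, i₂, i₃. Replace the letter i by i₁, −i₂, i₃, or the letter −i by −i₃, i₂, −i₁. Geometrically, we slit the diagonal and insert a two-square pillowcase slit along a diagonal.

This increases the order of each endpoint by 1, so by 2 for a loop. It also creates two poles joined by the diagonal of i₂. The diagonals of i₁ and i₃ have the endpoints and the sign of the original one, so the operation can be repeated. Falling ports survive.

A square whose diagonal joins two poles is a **plug**. So each raising creates a plug whose sign is opposite to that of the raised square.

**Inserting a pair.** Let z ≥ 0, and raise the diagonal of a plug z+1 times. Its two poles become vertices of order z, and the plug is replaced by z+1 plugs of the opposite sign. We call this *inserting the pair (z,z)*.

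## 3. Cancelling plugs

Let square i be a plug in a surface with N > 2. Its two triangles, together with the triangles x = i−1 and x′ = −(i+1), form a diagonal cylinder of circumference 2√2. Call x and x′ the *ends* of the plug. Different plugs lie in different cylinders, since otherwise the surface would have two squares.

Both α and β cross the cylinder from one end to the other. They cross it in the same direction if the plug is negative, and in opposite directions if it is positive.

Consider two plugs, with ends x, x′ and z, z′. To **cancel** them, delete the two plug squares. Then glue the free vertical sides of the four ends by one of the matchings

{xz, x′z′}, {xz′, x′z},

and glue their free horizontal sides by the other. There are two choices. In both, the four ends form one cylinder of circumference 2√2. So four poles disappear, and all other vertices keep their orders. Falling ports and the other plugs survive.

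Consider the bands in one direction. If the two plugs lie on different bands, both choices merge those bands. If they lie on the same band, joining entrance to entrance keeps a single band. Joining entrance to exit splits the band into the two arcs between the plugs. Since the two directions use different matchings, we obtain:

- **(a)** If two plugs of a [1,1]-surface have opposite signs, one choice gives a [1,1]-surface.
- **(b)** If they have equal signs, one choice keeps β connected and splits α.
- **(c)** Cancelling plugs from two different [1,1]-surfaces gives a [1,1]-surface. If the two plugs have opposite signs, one choice respects all orientations and so preserves all other signs.

**Lemma 3.** *Let a [1,1]-surface with N > 2 have m plugs, and let 2 ≤ 2j ≤ m. One can cancel j pairs of plugs and obtain a [1,1]-surface, except possibly in two cases:*

- *j = 1 and all plugs have the same sign;*
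- *m = 2j = 4 and there are two plugs of each sign.*

*If j ≥ 2 and all plugs have the same sign, the result can be chosen not to be a translation surface.*

*Proof.* For j = 1 use (a). For j ≥ 2 select 2j plugs and ignore the others. If j = 2, select them so that three have the same sign.

Suppose that three selected plugs P, R, Q are consecutive along α, and that P and Q have equal signs. Cancel P and Q as in (b). We reach the following state:

> One of the two curves is connected. The other has two components, one of which carries exactly one remaining plug R.

Suppose that at least four plugs remain. Let R′ be the plug two steps after R along the connected curve. Cancel R and R′ so as to split that curve. The two components of the other curve merge. We are in the same state, with the roles of the curves exchanged.

When two plugs remain, cancel them so that the connected curve stays connected. The components of the other curve merge, and we have a [1,1]-surface.

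If there is no such triple P, R, Q, the signs along α repeat the pattern ++−−. Then 4 divides 2j, and 2j ≥ 8 by our selection. Cancel one pair by (a). The number of remaining plugs is at least 6 and is not divisible by 4, so a triple now exists.

For the last assertion, note that the triangles of a translation surface can be two-coloured so that glued triangles have different colours. In the original surface, the chain of triangles along α from the exit end of P to the entrance end of Q has an odd number of steps. Three of these steps cross R. In the final surface the ends of R are two steps apart, the rest of the chain is intact, and its two extreme triangles are glued together. This gives a closed chain of odd length. ∎

## 4. Blocks

A **block** is obtained from a word of Table 1 by raising the indicated diagonals. Its **core** is its signature without the poles of the plugs. In the table, a ≡ b and a′ ≡ b′ (mod 2), b, b′ ≥ −1, and e is even.

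**Table 1.**

| | genus | word | vertices | raise | cores |
|---|---|---|---|---|---|
| T | 1 | 1 | (1 −1) | 1 | (e), e ≥ 0 |
| B | 1 | 1 2 −3 −4 | (1 −1 −3)(2 4 −2) | 1,2,3,4 | (a,b,a′,b′), a > b, a′ > b′ |
| M | 1 | 4 3 2 1 | (1 −3)(3 −1)(2 −4)(4 −2) | 2,3 | (x⁴), x ≥ 0 |
| F | 2 | 1 2 4 −3 | (1 −1 −2 2 −3 −4 3) | 1,3,4 | (a,b), a−b ≥ 6 |
| H | 2 | 1 2 4 3 | (1 −1 4 −2 2 −3)(3 −4) | 1,3 | (a,b), a−b ≥ 4, b ≥ 0 |
| C | 2 | 1 2 −3 −5 −4 | (1 −1 −3)(2 4 −4 −5 5 −2) | 1,2,3,4 | (a,b,e), a > b, e ≥ 4 |
| L | 2 | 1 2 6 −4 −5 3 | (1 −1 4)(2 −5 −2)(5 −3 −4 6)(3 −6) | 3; or 1,2,3 | (3,1³); or (3³,1) |
| J | 2 | 1 7 5 −2 6 8 3 −4 9 | (1 −6 −1)(2 6 −7)(7 −4 −8)(8 −2 −5)(9 −9 −3)(3 5) | 3 | (2,1⁵,−1) |
| J′ | 2 | 1 8 3 −4 −9 −6 −7 2 −5 10 | (1 −7 −1)(2 6 −8)(7 −5 −9)(8 −2 −6)(10 −10 −4)(3 5)(9 −3) | 3 | (1⁷,−1) |
| K | 3 | 1 2 −5 −3 6 4 | (1 −1 5 3 −4)(2 6 −3 −5 4 −6 −2) | 3,4 | (b+2,b), b ≥ 3 |

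For example, in B we obtain the pair (a,b) by raising diagonal 3 exactly b+1 times and the loop 1 exactly (a−b−2)/2 times.

The diagonals 1, 3 of F have the same endpoints and opposite signs. So do the diagonals 2, 4 of C and 3, 4 of K. The signs of the plugs that they produce can therefore be chosen freely.

Every block except M has a falling port. We use M only on its own. It has the port 1, 4, whose squares our operations never touch.

Suppose that a signature κ of genus g is the union of

- the cores of r ≥ 1 blocks, of genera g₁,…,g_r, each having a plug,
- some pairs (z,z) with z ≥ 1 odd, and
- q pairs (−1,−1).

Put j = g − 1 − Σ(gᵢ−1).

**Lemma 4.** *If j ≥ 1, then κ is the signature of a [1,1]-surface with a port in each of the following cases.*

1. *r ≥ 2.*
2. *j ≥ 3, or j = 2 and q > 0.*
3. *r = 1, j = 2, q = 0, and the block has either m₀ ≠ 3 plugs, all of one sign, or m₀ = 3 plugs, not all of one sign.*
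4. *r = 1, j = 1, there are no pairs (z,z), and the block has plugs of both signs.*

*Proof.* Insert the pairs (z,z) and take the port sum of the blocks. Comparing sums of orders shows that there are m = 2j+q plugs. Cancelling j pairs gives κ. Cases 2 and 4 follow from Lemma 3.

In case 3 we have m = 4, and we can arrange that all four plugs have the same sign:

- If m₀ = 4, there is nothing to insert.
- If m₀ = 3, insert the one pair (1,1) at the plug of minority sign.
- If m₀ = 2, insert one pair (1,1) at each plug.
- If m₀ = 1, there is either one pair (3,3), which gives four equal signs, or three pairs (1,1). Inserting the first of these reduces to m₀ = 2.

In case 1, only the two exceptions in Lemma 3 need attention. Omit the last port sum, so that we have two surfaces, each containing a plug. If j = 1, apply (c). If there are two plugs of each sign, some plug of the first surface and some plug of the second have opposite signs. Cancel them by (c), preserving signs. Then cancel the other two by (a). ∎

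## 5. Realising signatures

Call a signature **good** if it is realised by a [1,1]-surface that has a port and is not a translation surface. By the port sum, a union of good signatures is good.

Call a nonempty signature without entries 0 **admissible** if either

- g = 1 and the number p of poles is even, or
- g ≥ 2 and it is not one of (4), (3,1), (2,1,1), (1⁴), (1⁵,−1).

**Proposition 5.** *Every admissible signature is good.*

A surface with a vertex of odd order is never a translation surface. So that condition needs checking only when all entries are even.

### Genus one

Use a block T for each even zero, and a block B with b = b′ = −1 for each pair of odd zeros. Take the port sum.

### Genus two

All words in Table 2 have falling ports. In the first six, every zero carries a loop, so its order can be increased by any even number.

**Table 2.**

| signature | word | vertices |
|---|---|---|
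| (2,2) | 1 2 −4 −3 | (1 −1 −2 2)(3 −3 −4 4) |
| (6,−1²) | 1 2 4 −3 −5 | (1 −1 −4 3 5 −2 2 −3) |
| (3,3,−1²) | 1 2 5 −4 −3 −6 | (1 −1 −5 3 −3)(2 −4 4 6 −2) |
| (3,2,1,−1²) | 1 2 −3 −4 5 −7 −6 | (1 −1 −5 −3 5)(2 4 −2)(6 −6 −7 7) |
| (3,2,−1) | 1 2 4 3 −5 | (1 −1 −4 3)(2 −3 5 4 −2) |
| (3,1,1,−1) | 1 2 6 5 −4 −3 | (1 −1 −2 2 −5)(3 −3 −6)(4 6 −4) |
| (2,2,1,−1) | 1 2 −5 −6 −4 3 | (1 −1 4 −5)(2 6 −4 −2)(3 −6 5) |
| (2,1³,−1) | 1 5 6 2 4 3 −7 | (1 −4 3)(2 −3 5 −5)(4 −2 7)(6 −1 −6) |

The first row settles (2,2). Otherwise the orders of the zeros have sum at least 5. It suffices to realise in genus two, with a port, a subcollection of the zeros whose sum has the same parity as the total. The other zeros are then added by a port sum with a genus-one surface.

*Odd sum.* Let k be the largest odd zero.

- If k ≥ 5, realise (k) by F.
- If there is an even zero e ≥ 4, realise (e,k) by C.
- Otherwise, if k = 3, the zeros contain (3,2) or (3,a,b) with a, b odd. Use Table 2.
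- Otherwise the zeros contain (2,2,1), (2,1³) or (1⁷). Use Table 2 or J′.

*Even sum.* Table 2 applies if there are two even zeros, or an even zero ≥ 6, or two odd zeros ≥ 3. Otherwise the zeros contain one of

(k,1) with k ≥ 5 odd; (3,e,1) with e even; (3,1³); (4,1,1); (2,1⁴); (1⁶).

The first three are given by H, Table 2 and L. For the last three, start from T with core (4), T with core (2), and M with core (1⁴). Insert one, two and one pairs (1,1), respectively. In each case there are now three plugs, not all of the same sign. Cancel one pair by (a).

### Genus at least three

The signatures in Table 3 are good. So is (3,3,3,−1), by the diagram R₃ in Section 8.

**Table 3.**

| signature | word | vertices |
|---|---|---|
| (7,1) | 1 4 2 3 −6 −5 | (1 −3 3)(2 −2 5 −5 −6 6 4 −1 −4) |
| (6,1,1) | 2 1 3 5 4 −6 −7 | (1 −2 −6)(4 7 −5)(2 −7 −1 3 −4 6 5 −3) |
| (4,3,1) | 1 2 4 3 −5 −7 −6 | (1 −1 −5)(2 −3 5 4 −2)(3 6 −6 −7 7 −4) |
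| (5,1³) | 2 1 6 7 3 5 4 −8 | (1 −5 4)(5 −3 8)(7 −2 −7)(2 −8 −1 3 −4 6 −6) |
| (3,2,2,1) | 4 −2 −3 1 5 6 −8 −7 | (1 −4 −6 6)(2 5 −5)(3 −1 −2 4)(7 −7 −3 −8 8) |
| (3,1⁵) | 1 −8 2 10 5 −3 −4 7 9 6 | (1 9 −5)(2 −9 8)(3 6 −10)(7 −8 −1)(10 −4 −6)(4 −2 −7 −3 5) |
| (5,4,−1) | 2 1 −3 4 5 −7 −6 | (1 4 −4 −2 −5 5)(2 −7 7 6 −6 −1 3) |
| (7,1,1,−1) | 1 6 7 2 3 5 4 −8 | (1 −5 4)(7 −1 −7)(2 −2 8 5 −3 3 −4 6 −6) |
| (4,4,1,−1) | 1 2 7 3 6 4 5 −8 | (1 −1 −7 3 −5 5)(2 −6 4 −4 7 −2)(6 −3 8) |
| (6,1³,−1) | 1 2 6 8 −7 9 −4 −5 3 | (1 −1 4)(2 −5 −2)(3 −9 −6)(5 −3 −4 6 −7 −8 7 9) |
| (4,2,1³,−1) | 1 5 −7 −6 8 9 2 4 3 −10 | (1 −4 3)(4 −2 10)(9 −1 −9)(6 −6 −7 7)(2 −3 5 8 −8 −5) |
| (4,1⁵,−1) | 1 9 3 4 −5 −10 −7 −8 2 −6 11 | (1 −8 −1)(2 7 −9)(8 −6 −10)(9 −2 −7)(11 −11 −5)(3 −3 10 −4 4 6) |
| (1⁹,−1) | 1 14 9 −5 2 −11 3 −6 −13 10 −7 8 −4 12 | (1 −13 −9)(2 12 −14)(3 7 11)(4 9 6)(5 10 8)(13 −5 −1)(14 −8 −6)(−2 −4 −11)(−3 −10 −12) |

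Let κ have genus g ≥ 3. By induction on the number of entries, we may assume that κ is not a union of two admissible signatures. In particular:

> **(∗)** κ contains no admissible signature of genus one.

Group the odd entries of κ, poles included, into pairs. Call a pair *mixed* if its two entries differ. In what follows, every even entry not otherwise used gets its own block T.

**Case 1: some pairing has an even number of mixed pairs.**

Use a block B for every two mixed pairs. By (∗), each such block has a plug.

Suppose this produces no block at all. If two different values x, y occur, replace the pairs (x,x), (y,y) by (x,y), (x,y), which gives a block B. Otherwise κ = (xⁿ) with x odd and 4 | n, and we use M.

Now j = g−1 ≥ 2. If all entries are even, the port sum of the blocks T has all its plugs of one sign. Lemma 3 then gives a surface that is not a translation surface.

In general, by Lemma 4, we may assume that there is a single block, that g = 3 and that q = 0.

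- For M we have m₀ = 2 with equal signs, so Lemma 4(3) applies.
- For T, Lemma 4(3) leaves only m₀ = 3. Then κ = (6,1,1).
- For B, the diagonals 3 and 4 give an even number t = b+b′+2 of plugs of one sign. The loops give s plugs of the other sign. Lemma 4(3) applies unless (t,s) is (0,3) or (2,2).

If (t,s) = (0,3), then κ contains (1,1,−1,−1), contrary to (∗). If (t,s) = (2,2), then κ is (7,1,1,−1) or (5,3,1,−1). For the latter, the pairing (5,3), (1,−1) gives (t,s) = (4,0). The two signatures that remain are in Table 3.

**Case 2: every pairing has an odd number of mixed pairs.**

For distinct x, y, z, replacing (x,x), (y,z) by (x,y), (x,z) changes the parity of the number of mixed pairs. So either the odd entries are pairwise distinct, or they take exactly two values.

Suppose that they are distinct and that there are more than two. Then there are at least six. The largest and the smallest differ by at least 10, and so form the core of a block F with a plug. The others give at least one block B, and Lemma 4(1) applies.

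We may therefore assume that the odd entries take two values x > y, each an odd number of times.

**Case 2a: x−y ≥ 4 and x+y ≥ 6.**

Realise (x,y) by F if x−y ≥ 6, and by H if x−y = 4. This block has m₀ = (x+y−4)/2 ≥ 1 plugs, and j = g−2. If κ has an even entry, there is a second block T. If both x and y occur at least three times, we can use a second block B. So assume that neither holds.

If g ≥ 5, apply Lemma 4(2).

If g = 4, we may assume q = 0, and the plugs can be given equal signs. Lemma 4(3) applies unless m₀ = 3. In that case κ = (9,1³), and we use the freedom in F to choose unequal signs.

If g = 3 and y = −1, then x ≥ 7 occurs only once. Hence m₀ ≥ 2, and F provides plugs of both signs. Apply Lemma 4(4).

If g = 3 and y ≥ 1, then κ is (7,1) or (5,1³).

**Case 2b: (x,y) = (5,−1), or x = y+2 ≥ 5.**

Here (x,y) is admissible. The rest of κ is empty or has genus at least two, and it has no entry 1. So the rest is empty or is (4). Hence κ is (5,4,−1), (y+2,y,4) or (y+2,y).

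The first is in Table 3. For the second use C, which has y+1 ≥ 4 plugs of equal sign, and cancel them by Lemma 3. For the third use K, which has y−3 plugs. Choose their signs opposite if y = 5 and equal if y ≥ 7, and cancel them by Lemma 3.

The remaining possibilities for (x,y) are (1,−1), (3,−1) and (3,1).

**Case 2c: one of these three, and κ has an even entry e ≥ 4.**

Use C with core (x,y,e). It has m₀ = (x+y+e−4)/2 plugs.

If m₀ = 0, the core (4,1,−1) is admissible. The rest of κ is then (4), (2,1,1) or (1⁴), and κ is in Table 3.

Let m₀ ≥ 1. By Lemma 4(1) we may assume that e is the only even entry. The plugs can always be given equal signs. They can be given unequal signs when e ≥ 6 and m₀ ≥ 2. Since m₀ = 3 forces e ≥ 6, Lemma 4 settles g ≥ 4.

Let g = 3. If there is no pair of zeros to insert, then m₀ ≥ 2, and Lemma 4(4) applies unless κ = (4,3,1). If there is such a pair, the sum of the entries rules out (x,y) = (3,1). The case (3,−1) would give p > e, contrary to (∗). In the case (1,−1), condition (∗) gives p = 1, so κ = (6,1³,−1).

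**Case 2d: one of these three, and the even entries are (2ᵘ) with u ≥ 0.**

*(x,y) = (3,−1).* If u ≥ 1, then (3,2,−1) splits off with admissible remainder. So u = 0. Then (3,3,3,−1) splits off unless it is all of κ.

*(x,y) = (3,1).* Suppose that each value occurs once. Then (2,2) splits off unless κ = (3,2,2,1). Otherwise use L, with core (3,1³) and one plug if κ has three entries 1, and with core (3³,1) if not. If u ≥ 1, apply Lemma 4(1). If u = 0, Lemma 4 leaves only κ = (3,1⁵) for the first core. For the second core g ≥ 5, and Lemma 4(2) applies.

*(x,y) = (1,−1).* By (∗), p = 1. If u ≥ 2, then (2,2) splits off unless κ = (2,2,1⁵,−1). For that signature use J and T, and apply Lemma 4(1). If u ≤ 1, use J′, which has one plug. Lemma 4 leaves only κ = (1⁹,−1).

Every signature left over is in Table 3 or is (3,3,3,−1). This proves Proposition 5. ∎

## 6. Genus one with an odd number of poles

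**Proposition 6.** *Let k₁,…,k_r ≥ 0 have odd sum p ≥ 3. Suppose that r ≥ 3, or that r = 2 and |k₁−k₂| ≥ 3. Then (k₁,…,k_r,−1ᵖ) is the signature of a [1,1]-surface.*

**Table 4.** The last column gives the orders of the vertices other than poles.

| | word | vertices | raise | orders obtained |
|---|---|---|---|---|
| G₁ | 2 1 −3 | (2 −3 −1 3) | 1,3 | (b+3+2s, b), b,s ≥ 0 |
| G₂ | 3 2 1 −5 −4 | (3 −1)(2 −5 5)(4 −4 −2) | 1,2 | (b+1,b,z,z), b ≥ 0, z ≥ 1 |
| G₃ | 1 −2 −5 6 3 −4 | (1 3 5 −1 −3)(6 −2)(−4 −6) | 1,6 | (c,t,t), c ≥ 3 odd, t ≥ 0 |
| G₄ | 1 −2 5 −6 3 −4 | (1 3 5)(−1 −3 −5)(−2 −4 −6) | 1 | (1,t,t), t ≥ 1 |
| G₅ | 1 3 −4 5 −2 −6 | (1 −2)(3 5)(2 6 −1 −5 −3) | none | (3,0,0) |
| G₆ | 1 9 3 −4 5 −6 −10 −8 7 −2 | (1 −8 −6)(2 8 −9)(3 5 7)(9 −2 −10)(10 −5 −3) | none | (1⁵) |

*Proof.* All surfaces in Table 4 have a plug, except the unraised G₃ and G₄. In G₅ and G₆ the plug is square 4. To a surface with a plug we can add any pairs (z,z) with z ≥ 0. To a surface with a port we can add any entries of even sum, using T and B.

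Suppose that two entries a > b have the same parity. There is then a further odd entry c. Use B with core (a,b,c,−1), and add the other entries through its port.

Otherwise there is one odd value c, of odd multiplicity, and at most one even value a.

If r is even, the entries are (a,c) together with equal pairs. If |a−c| ≥ 3, use G₁. If |a−c| = 1, then r ≥ 4, and some pair is positive because p ≥ 3. Use G₂.

If r is odd, the entries are (c) together with equal pairs. Let (t,t) be the largest pair, and use G₃ or G₄. This works unless further pairs remain and (c,t,t) is (3,0,0) or (1,1,1). In the first case use G₅. In the second, use G₆ if no entry is 0. If some entry is 0, use G₂ with orders (1,0,1,1), which has the port −5, −4. ∎

## 7. The three obstructions

**Proposition 7.** *If ε = 1, there is no [1,1]-surface in Q(κ) with d squares.*

*Proof.* On such a surface every vertex is singular. The horizontal sides form a ribbon graph Γ with N = d edges and one vertex of valence k+2 for each entry k. It has exactly two faces, each of length N. If Γ is disconnected, each of its two components has one face, and N is even. Call the edge at a pole a *leg*. A leg contributes 2 to the length of one face. No leg joins two poles, because N > 2.

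*The case (k,−1ᵏ).* Here Γ consists of one loop and k legs. Each face contains one side of the loop, so each contains half of the legs. Thus k is even.

*The case (k+1,k,−1²ᵏ⁺¹).* Here N is odd, so Γ is connected. Deleting the legs leaves two vertices, two edges and two faces of odd length. This graph is a loop at a vertex u together with an edge uv, and its faces have lengths 1 and 3.

Suppose that v carries ℓ legs. Suppose that u carries i legs in the short face and o in the long one. Equality of the face lengths gives i = o+ℓ+1. The orders of u and v are then 2+2o+ℓ and ℓ−1. They differ by at least 3, a contradiction.

*The case (1⁵,−1).* Here N = 8. A component with valence sum 8 would need two poles, so Γ is connected. Delete the leg and smooth out its base. We obtain a trivalent graph with four vertices and two faces. The face lengths are either (5,7) or (4,8). In the second case the shorter face lies on both sides of some edge.

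Suppose that a face of length at most 5 lies on both sides of an edge. Its two passages along that edge are not consecutive, since there is no vertex of valence one. So on one side they are separated by a single edge. That edge is a loop, and its other side is a face of length 1, which is impossible.

This excludes (4,8). In the case (5,7) it shows that five edges separate the two faces. But at each trivalent vertex, zero or two half-edges separate the faces. So there are at most four such edges, a contradiction. ∎

## 8. The eight exceptional strata

In this section we use Zorich's two-row notation. Column i gives the labels of the top and bottom sides of square i, and equal labels are glued. The surface is a [1,1]-surface when the columns, viewed as edges between labels, form one cycle. A port is a label that occurs in both rows, in adjacent columns.

**Table 5.**

| | top row | bottom row | column cycle | vertices |
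|---|---|---|---|---|
| R₃ | a a b X c b Y d | d e X f e Y c f | adfXbYce | (1 3 7 −5 −1)(4 −2 −4 −7 6)(5 −6 8 −8 −3) |
| I₃ | a a X b Y c d e | c X f e d Y b f | acYdbefX | (1 3 −1 7 −4)(4 −6 6 −8 −2)(5 −5 8 −3 −7) |
| R₄ | a Y b c X a d e Z f | Y f Z g e d X c g b | aYfbZgceXd | (1 7 −5 9 −2)(2 −10 4 −7 6)(3 −9 −3 10 −1)(5 −6 8 −4 −8) |
| I₄ | a b Y a X c d e Z f | e Y c X b g f d g Z | aedfZgcYbX | (1 5 −3 7 −7)(2 −4 6 −2 4)(3 −1 9 −9 −5)(8 −10 10 −6 −8) |

The first two surfaces lie in Q(3,3,3,−1), and the last two in Q(3,3,3,3). In each, the edges with capital labels form a path through the zeros, in alphabetical order. Erasing a capital letter from both rows contracts that edge.

- In genus three, erasing {Y} gives (6,3,−1), and erasing {X,Y} gives (9,−1).
- In genus four, erasing {Z}, {X,Z}, {Y,Z} and {X,Y,Z} gives (6,3,3), (6,6), (9,3) and (12), respectively.

All sixteen diagrams have a port and a single column cycle. The cycle is obtained by omitting the erased letters, with one exception. Erasing Z from R₄ gives the cycle aYfbgecdX, from which X and Y can then be omitted.

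We now have two [1,1]-surfaces with d squares in each exceptional stratum. It remains to show that they lie in different components.

**The strata Q(9,−1) and Q(12).** Let R₃°, I₃°, R₄° and I₄° be the diagrams with all capital letters erased.

In R₃° the only relation between lengths is |a|+|b| = |e|+|f|. So the edge a, which joins the pole to the zero, can be shrunk to a point, giving a surface in Q(8). By Lanneau's theorem ([L]; see [Z, Appendix A]), this is impossible in Q^irr(9,−1). Hence R₃° is regular.

For the other three diagrams we use two facts.

First, forget the regular vertices and read each row cyclically. Surfaces with the same resulting diagram lie in the same component, since the lengths vary in a convex cone.

Second, the inverse w⁻¹ of a word w, as a signed permutation, describes the reflected surface with α and β exchanged. Reflection preserves these components [Z, Appendix B].

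In each row below, w has the diagram that [Z, Table 1] assigns to the stated component, and w⁻¹ has the diagram in the last column.

| component | Zorich's diagram | w | w⁻¹ | diagram of w⁻¹ |
|---|---|---|---|---|
| Q^irr(9,−1) | 123412345 / 566 | 1 −5 9 7 −3 2 −6 8 −4 | 1 6 −5 −9 −2 −7 4 8 3 | I₃° |
| Q^reg(12) | 121234345 / 56767 | 1 −3 6 −8 5 −7 2 −4 9 | 1 7 −2 −8 5 3 −6 −4 9 | R₄° |
| Q^irr(12) | 1234565 / 7647321 | 1 7 2 8 −6 −3 −5 −4 | 1 3 −6 −8 −7 −5 2 4 | I₄°, rows exchanged |

So both components of Q(9,−1) and both components of Q(12) are represented.

**The other six strata.** Say that a component is *adjacent* to 𝒞₀ if its closure meets 𝒞₀. We use the following standard fact (compare [L]). If 𝒞₀ is a component of Q(9,−1) or Q(12), and κ arises by splitting the zero, then at most one component of Q(κ) is adjacent to 𝒞₀.

To see this, consider smooth curves with marked points zᵢ, where the points marking zeros may collide. The locus W defined by Σkᵢzᵢ ∼ 2K is the zero set of a section of the universal Jacobian. Where all these points coincide, the restricted section is transverse to zero, because strata of non-squares are smooth of the expected dimension [Sch]. So W is smooth along the projectivisation of 𝒞₀, and only one irreducible component of W meets it. The projectivised stratum Q(κ), with labelled zeros, is Zariski open in W. The fact follows.

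Next, the two non-hyperelliptic components of each of our six strata are both adjacent to Q(9,−1) or Q(12). In genus three this is shown in [Z, Appendix A]. In genus four it is part of Lanneau's theorem that every non-hyperelliptic component in that genus is adjacent to Q(12) [L]. By the fact above, they are adjacent to different components, and each is the only one adjacent to its own.

Shrinking the capital letters shows that our diagrams R are adjacent to the regular component and our diagrams I to the irregular one. They therefore represent the two different non-hyperelliptic components.

## 9. Proofs of the main statements

*Proof of Theorem 1.* Necessity follows from Euler's formula and Proposition 7.

In genus one the strata are connected. If p is even, apply Proposition 5 and (P). If p is odd, append N−d entries 0 to the orders of the zeros. The hypothesis of Proposition 6 holds whenever N ≥ d+ε.

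Let g ≥ 2. For Q(1⁵,−1), the unraised word J has d+1 = 9 squares and a port. The eight exceptional strata are covered by Section 8.

In every other case κ is admissible and differs from (2,2). Proposition 5 gives a [1,1]-surface in Q(κ) with d squares and a port. If the stratum has a hyperelliptic component, then 2g+n > 6, so d < 4g+2n−8. By Jeffreys' bound, our surface does not lie in that component. It therefore lies in 𝒞.

In all these cases (P) gives every larger N. ∎

*Proof of Corollary 2.* Put kᵢ = mᵢ−2. We must decide which signatures, with entries 0 allowed, belong to [1,1]-surfaces. Proposition 5 and port sums with the one-square torus realise all signatures whose nonzero part is admissible.

The unraised words H, L and J have ports, and realise (4,0), (2,1,1,0) and (1⁵,0,−1). The word 8 2 −6 −4 −5 −3 7 1 has a port, and its vertices are

(1 −7 −2)(2 7 −8)(3 −4 6)(5 −3 −6)(4 −5)(8 −1).

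It realises (1⁴,0,0). Further entries 0 can be added in each of these four cases.

The remaining signatures are impossible:

- (3,1,0ˢ), because Q(3,1) is empty;
- (4), by [AH];
- (2,1,1), (1⁴) and (1⁴,0), by Jeffreys' hyperelliptic bound;
- (1⁵,−1), by Proposition 7. ∎
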